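\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{pf}{\noindent{\it Proof}: }{\hfill$\square$\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\db}{\bar\partial}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\wn}{\widetilde{\nabla}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{An elementary computation of the twisted Dirac spectrum of $\CP^d$ in $\CP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof, free of representation theory, of the theorem of Ginoux and Habib describing the spectrum of the twisted Dirac operator of the canonical embedding $\CP^d\to\CP^n$. The eigenvalues come from the product rule and the multiplicities from a single trace. We also shorten the proof of their upper bound for the small eigenvalues on K\"ahler submanifolds.
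\end{abstract}

\section{Introduction}

The usual way to compute a Dirac spectrum on a symmetric space is to split the space of spinor fields into irreducible representations. One has to find out which representations occur, which eigenvalue each of them carries, and what its dimension is. For the untwisted operator on $\CP^d$ this was done by M.~Cahen, A.~Franc and S.~Gutt \cite{CFG}; B.~Ammann and C.~B\"ar \cite{AB} recovered that spectrum from the Hopf fibration. M.~Ben Halima \cite{BH} treated the twists by line bundles.

\medskip\noindent
In \cite{GH}, N.~Ginoux and G.~Habib study the Dirac operator of a K\"ahler submanifold twisted with the spinor bundle of the normal bundle. They bound its small eigenvalues from above when the ambient manifold has K\"ahlerian Killing spinors \cite[Thm.~2.2]{GH}, and they determine its whole spectrum for $\CP^d\subset\CP^n$ \cite[Thm.~4.8]{GH}. For the latter they lift the isotropy and normal representations to the spin groups, take the eigenvalues and highest weights from \cite{BH}, and evaluate Weyl's formula on three families of weights.

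\medskip\noindent
In this paper, we prove both theorems directly. In Section~\ref{s:upper}, we observe that the components of a restricted K\"ahlerian Killing spinor are eigenspinors, so that the upper bound and its equality case follow without the min-max principle (Theorem~\ref{t:upper}). In Section~\ref{s:spec}, we write spinor fields on $\CP^d$ as forms in homogeneous coordinates and filter them by polynomial degree. On each step of the filtration and in each form degree, $\db^*\db$ has at most one non-zero eigenvalue (Lemma~\ref{l:eigen}). Its multiplicity is therefore a trace divided by that eigenvalue, and the trace can be read off in the basis of monomials (Lemma~\ref{l:trace}). This yields the spectrum for all line bundles (Theorem~\ref{t:line}), then that of the embedding (Theorem~\ref{t:main}) and its lowest eigenvalue (Proposition~\ref{p:low}). We use only the standard description of spinors on K\"ahler manifolds and on submanifolds, the Stone-Weierstrass theorem and linear algebra. Casimir operators, branching rules, Weyl's formula and spherical harmonics are not needed.

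\medskip\noindent
The spectrum in Theorem~\ref{t:line} is known, and several of our ingredients have precedents. G.~B.~Folland \cite{Fo} diagonalized the $\db_b$-complex of the sphere under the unitary group and related it to the Dolbeault complexes of line bundles on $\CP^d$. Polynomial forms were used for the Hodge Laplacian by A.~Ikeda and Y.~Taniguchi \cite{IT}. B.~P.~Dolan, I.~Huet, S.~Murray and D.~O'Connor \cite{DHMO} obtained the twisted spectrum from finite-dimensional truncations. Closest to our approach is the work of D.~Bykov and A.~Smilga \cite{BS}, who describe the eigenforms in homogeneous coordinates. The radial weight of Lemma~\ref{l:adj} and the operator $-|z|^2\Delta$ of Lemma~\ref{l:eigen} appear in their treatment of functions. In these works the multiplicities are dimensions of irreducible representations. Our contribution is the trace argument, which makes it unnecessary to construct or identify the eigenspaces and which we have not found in the literature.

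\section{Upper bounds from K\"ahlerian Killing spinors}\label{s:upper}

In this section, we show that a K\"ahlerian Killing spinor restricts to a sum of eigenspinors on every K\"ahler spin submanifold. Section~\ref{s:spec} does not depend on this.

\medskip\noindent
Let $M^{2d}$ be a closed K\"ahler spin submanifold immersed in a connected K\"ahler spin manifold $(\wM^{2n},g,J)$. Its normal bundle $N$ carries the induced spin structure, and $D_M^{\Sigma N}$ denotes the Dirac operator of $M$ twisted with the spinor bundle $\Sigma N$. We recall the standard facts on spinors along a submanifold, see \cite{Ba}. One has $\Sigma\wM_{|M}=\Sigma M\otimes\Sigma N$, where a tangent vector $X$ acts by $X\cdot_M\otimes\,(\Id_{\Sigma^+N}-\Id_{\Sigma^-N})$ and a normal vector $\nu$ by $\Id\otimes\nu\cdot_N$. The ambient connection $\wn$ and the product connection $\nabla$ satisfy
\begin{equation}\label{e:gauss}
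\wn_X=\nabla_X+\frac12\sum_{j=1}^{2d}e_j\cdot II(X,e_j)\cdot{},
\end{equation}
where $(e_j)$ is a local orthonormal frame of $TM$. The second fundamental form $II$ of a K\"ahler submanifold is symmetric and trace-free, hence
\[
\hD:=\sum_je_j\cdot\wn_{e_j}=\sum_je_j\cdot\nabla_{e_j}.
\]
The right-hand side equals $\pm D_M^{\Sigma N}$ on $\Sigma M\otimes\Sigma^\pm N$. In particular $\hD^2=(D_M^{\Sigma N})^2$.

\medskip\noindent
The K\"ahler forms of $\wM$, $M$ and $N$ satisfy $\widetilde\Omega=\Omega+\Omega_N$, and $\Omega$ acts by $\frac12\sum_je_j\cdot Je_j\cdot{}$. The bundle $\Sigma N$ is the sum of the parallel subbundles $\Sigma_sN$, $0\le s\le n-d$, on which $\Omega_N$ acts by $i(2s-n+d)$. Normal vectors map $\Sigma_sN$ into $\Sigma_{s-1}N\oplus\Sigma_{s+1}N$, whereas tangent vectors, $\nabla$ and $\hD$ preserve $\Sigma M\otimes\Sigma_sN$.

\medskip\noindent
As in \cite{Ki} and \cite[Sec.~2]{GH}, the dimension $n$ is odd and an $\alpha$-K\"ahlerian Killing spinor is a pair $(\psi,\phi)$ of spinor fields on $\wM$ with $\widetilde\Omega\cdot\psi=-i\psi$, $\widetilde\Omega\cdot\phi=i\phi$ and
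\begin{equation}\label{e:kks}
\wn_X\psi=-\alpha\,p_-(X)\cdot\phi,\qquad \wn_X\phi=-\alpha\,p_+(X)\cdot\psi
\end{equation}
for all $X\in T\wM$, where $p_\pm(X)=\frac12(X\mp iJX)$.

\begin{lem}\label{l:comp}
Let $\psi_r$ and $\phi_r$ be the components of $\psi_{|M}$ and $\phi_{|M}$ in $\Sigma M\otimes\Sigma_{\frac{n+1}2-r}N$. Then
\[
\hD\psi_r=2\alpha r\,\phi_r,\qquad \hD\phi_r=2\alpha(d+1-r)\,\psi_r .
\]
\end{lem}

\begin{pf}
Since $\sum_je_j\cdot p_\mp(e_j)=-d\pm i\Omega$, equations \eqref{e:kks} give $\hD\psi=\alpha(d-i\Omega)\cdot\phi$ and $\hD\phi=\alpha(d+i\Omega)\cdot\psi$. On the subbundle in question $\Omega_N$ acts by $i(d+1-2r)$. So $\Omega=\widetilde\Omega-\Omega_N$ acts by $i(2r-d)$ on $\phi_r$ and by $i(2r-2-d)$ on $\psi_r$. Taking components proves the lemma.
\end{pf}

\begin{thm}[{\cite[Thm.~4.2]{Gi}, \cite[Thm.~2.2]{GH}}]\label{t:upper}
Suppose that $\wM$ has a complex $\mu$-dimensional space of $\alpha$-K\"ahlerian Killing spinors, with $\alpha\in\R\setminus\{0\}$. Then $(D_M^{\Sigma N})^2$ has at least $\mu$ eigenvalues, counted with multiplicity, which are at most $(d+1)^2\alpha^2$ if $d$ is odd and at most $d(d+2)\alpha^2$ if $d$ is even. If $d$ is odd and the smallest eigenvalue is $(d+1)^2\alpha^2$, then every such spinor satisfies
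\[
\sum_je_j\cdot II(X,e_j)\cdot\psi=\sum_je_j\cdot II(X,e_j)\cdot\phi=0\qquad\text{for all }X\in TM.
\]
\end{thm}

\begin{pf}
By Lemma~\ref{l:comp}, the operator $\hD^2$ multiplies $\psi_r$ and $\phi_r$ by
\[
4\alpha^2r(d+1-r)=\alpha^2\big((d+1)^2-(d+1-2r)^2\big),
\]
which obeys the stated bound. So $(\psi+\phi)_{|M}$ lies in the sum of the eigenspaces whose eigenvalues obey that bound. If $(\psi+\phi)_{|M}=0$, then $\psi$ and $\phi$ both vanish on $M$, as they lie in different eigenspaces of $\widetilde\Omega$. They then vanish on $\wM$, since \eqref{e:kks} is a linear ordinary differential equation along every curve. That sum of eigenspaces therefore has dimension at least $\mu$.

In the equality case only $r=\frac{d+1}2$ can occur, so $\psi_{|M}$ and $\phi_{|M}$ are sections of $\Sigma M\otimes\Sigma_sN$ with $s=\frac{n-d}2$. By \eqref{e:gauss} and \eqref{e:kks}, so are the two sums in the statement. But these sums take values in $\Sigma M\otimes(\Sigma_{s-1}N\oplus\Sigma_{s+1}N)$, hence they vanish.
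\end{pf}

\section{The spectrum of $D_M^{\Sigma N}$ for the canonical embedding}\label{s:spec}

In this section, we determine the eigenvalues of $(D_M^{\Sigma N})^2$ and their multiplicities for $M=\CP^d\subset\CP^n$. Projective spaces carry the Fubini-Study metric of holomorphic sectional curvature $4$, for which the Hopf map from the unit sphere is a Riemannian submersion. The results are Theorems~\ref{t:line} and~\ref{t:main}.

\subsection{Reduction to line bundles}

For $k\in\Z$, let $\cO(k)$ be the $(-k)$-th power of the tautological bundle of $\CP^d$, with its canonical metric. We put
\[
D_k:=\sqrt2\,(\db+\db^*)\quad\text{on }\cO(k)\text{-valued }(0,*)\text{-forms}.
\]
We use two classical facts, see \cite{Hi} and \cite[App.~D]{LM}. First, let $M$ be a K\"ahler spin manifold with canonical bundle $K$, and let $E$ be a Hermitian holomorphic bundle with its Chern connection. Then $\Sigma M\otimes E\cong\Lambda^{0,*}M\otimes K^{1/2}\otimes E$, and the twisted Dirac operator corresponds to $\sqrt2(\db+\db^*)$. Second, for a Hermitian spin bundle $N$ with a unitary connection, there is a unitary parallel isomorphism $\Sigma N\cong\Lambda^*_\C N\otimes(\det N)^{-1/2}$. In both cases the square root is determined by the spin structure.

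\begin{lem}\label{l:red}
Let $d<n$ be odd. The operator $D_M^{\Sigma N}$ of $\CP^d\subset\CP^n$ is unitarily equivalent to the direct sum, over $s=0,\dots,n-d$, of $\binom{n-d}s$ copies of $D_{s-\frac{n+1}2}$.
\end{lem}

\begin{pf}
At a line $\ell\subset\C^{d+1}$, the tangent space of $\CP^d$ is $\Hom(\ell,\C^{d+1}/\ell)$ and the normal space is $\Hom(\ell,\C^{n+1}/\C^{d+1})$. Thus $K\cong\cO(-d-1)$ and $N\cong\cO(1)\otimes\C^{n-d}$ as Hermitian holomorphic bundles. The normal connection of a K\"ahler submanifold is the Chern connection, and square roots are unique because $\CP^d$ is simply connected. Hence $K^{1/2}\otimes\Sigma N$ is the sum over $s$ of $\binom{n-d}s$ copies of $\cO(-\frac{d+1}2+s-\frac{n-d}2)$.
\end{pf}

\subsection{Forms in homogeneous coordinates}

We now fix arbitrary integers $d\ge1$ and $k$. On $\C^{d+1}\setminus\{0\}$, write $\rho=|z|^2$, $\partial_j=\partial/\partial z_j$, $\db_j=\partial/\partial\bar z_j$ and $\Delta=\sum_j\partial_j\db_j$, where $0\le j\le d$. Let $\varepsilon_j$ be the exterior product with $d\bar z_j$ and $\iota_j$ the contraction with $\partial/\partial\bar z_j$. On $(0,*)$-forms we consider
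\[
\db=\sum_j\varepsilon_j\db_j,\qquad\delta=\sum_j\iota_j\partial_j,\qquad
\theta=\sum_jz_j\varepsilon_j,\qquad\iota=\sum_j\bar z_j\iota_j,
\]
where derivatives act on the coefficients. The relations $\iota_i\varepsilon_j+\varepsilon_j\iota_i=\delta_{ij}$ and $\iota_i\iota_j=-\iota_j\iota_i$ give
\begin{equation}\label{e:rel}
\begin{gathered}
\iota^2=0,\qquad\iota\delta=-\delta\iota,\qquad\iota\theta+\theta\iota=\rho,\qquad\delta\db+\db\delta=\Delta,\\
\iota\db+\db\iota=\sum_j(\bar z_j\db_j+\varepsilon_j\iota_j).
\end{gathered}
\end{equation}
Moreover, for every smooth function $f$ of one variable,
\begin{equation}\label{e:radial}
\delta(f(\rho)\omega)=f(\rho)\,\delta\omega\qquad\text{whenever }\iota\omega=0,
\end{equation}
since the two sides differ by $f'(\rho)\iota\omega$.

\medskip\noindent
Let $h_t(z)=tz$ for $t\in\C^\times$. Pulling back identifies the smooth $\cO(k)$-valued $(0,q)$-forms on $\CP^d$ with
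\[
\cA^q:=\{\omega\in\Omega^{0,q}(\C^{d+1}\setminus\{0\})\ |\ \iota\omega=0\text{ and }h_t^*\omega=t^k\omega\text{ for all }t\}.
\]
The Dolbeault operator becomes the operator $\db$ above. The $L^2$-product becomes, up to a constant factor, the integral over the unit sphere of the Euclidean product $\langle\cdot\,,\cdot\rangle$, for which $|d\bar z_j|^2=2$. We keep the notation $\db^*$ for the adjoint on $\CP^d$.

\begin{lem}\label{l:adj}
On $\cA^q$ one has $\db^*=-2\rho\,\delta$.
\end{lem}

\begin{pf}
Let $\omega\in\cA^q$ and $\eta\in\cA^{q-1}$. The form $\rho\,\delta\omega$ lies in $\cA^{q-1}$, since it has the right homogeneity and $\iota\delta=-\delta\iota$. The Euclidean formal adjoint of $\db$ is $-2\delta$. For a bump function $f\ge0$ on $(0,\infty)$, we get from \eqref{e:radial}
\[
\int_{\C^{d+1}}f(\rho)\langle\db\eta,\omega\rangle=-2\int_{\C^{d+1}}f(\rho)\langle\eta,\delta\omega\rangle .
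\]
Both scalar products are homogeneous of degree $2(k-q)$. In polar coordinates the radial integrals thus cancel, leaving the required identity on the unit sphere.
\end{pf}

\noindent
For integers $c\ge0$ and $0\le q\le d$ we always write
\[
b:=c+q,\qquad a:=c+q+k .
\]
Let $\cP_c^q$ be the space of $(0,q)$-forms whose coefficients are polynomials, homogeneous of degree $a$ in $z$ and of degree $c$ in $\bar z$. It is zero if $a<0$. Define
\[
V_c^q:=\{\rho^{-b}P\ |\ P\in\cP_c^q,\ \iota P=0\}\subset\cA^q,\qquad V_{-1}^q:=0 .
\]
Replacing $P$ by $\rho P$ shows that $V_{c-1}^q\subset V_c^q$. Let $U_c^q$ be the $L^2$-orthogonal complement of $V_{c-1}^q$ in $V_c^q$, and put $V_c:=\bigoplus_qV_c^q$ and $U_c:=\bigoplus_qU_c^q$.

\begin{lem}\label{l:filt}
The finite-dimensional spaces $V_c$ and $U_c$ are stable under $\db$ and $\db^*$. The Hilbert sum of the $U_c$ is the space of all $\cO(k)$-valued $(0,*)$-forms of class $L^2$.
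\end{lem}

\begin{pf}
Let $\rho^{-b}P\in V_c^q$. By \eqref{e:rel} we have $\iota\db P=bP$, hence $\iota\theta\db P=\rho\,\db P-b\,\theta P$. Together with Lemma~\ref{l:adj} and \eqref{e:radial}, this gives
\begin{equation}\label{e:poly}
\db(\rho^{-b}P)=\rho^{-(b+1)}\iota\theta\db P,\qquad\db^*(\rho^{-b}P)=-2\rho^{-(b-1)}\delta P .
\end{equation}
Both forms lie in $V_c$. Since $V_c$ and $V_{c-1}$ are stable under two mutually adjoint operators, so is $U_c$.

Let $\omega\in\cA^q$. By the Stone-Weierstrass theorem, $\omega$ is a uniform limit on the unit sphere of polynomial $(0,q)$-forms $Q$. After replacing $Q$ by the average of $t^{-k}h_t^*Q$ over $|t|=1$, we may assume $Q\in\sum_c\cP_c^q$. On the sphere, $\iota\theta Q$ then tends to $\iota\theta\omega=\omega$. As $\iota\theta$ maps $\cP_c^q$ into $\cP_{c+1}^q\cap\ker\iota$, each $\iota\theta Q$ agrees on the sphere with an element of $\bigcup_cV_c^q$. This union is therefore dense.
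\end{pf}

\subsection{Eigenvalues and multiplicities}

It remains to diagonalize $D_k^2$ on each $U_c$. We set
\[
\lambda_{q,c}:=4(c+q)(c+k+d)=4b(a+d-q).
\]

\begin{lem}\label{l:eigen}
If $\omega\in U_c^q$ and $\db^*\omega=0$, then $D_k^2\omega=\lambda_{q,c}\,\omega$.
\end{lem}

\begin{pf}
Since $\delta\omega=0$, we have $D_k^2\omega=2\db^*\db\omega=-4\rho\,\delta\db\omega=-4\rho\Delta\omega$. Write $\omega=\rho^{-b}P$. The product rule, Euler's identity and $\Delta\rho^{-b}=-b(d-b)\rho^{-b-1}$ give
\[
\Delta\omega=\rho^{-b}\Delta P-b(a+c+d-b)\rho^{-b-1}P .
\]
As $c-b=-q$, this means
\[
D_k^2\omega-\lambda_{q,c}\,\omega=-4\rho^{-(b-1)}\Delta P .
\]
The left-hand side lies in $U_c^q$ and in particular is killed by $\iota$. The coefficients of $\Delta P$ have degrees $a-1$ and $c-1$, so the right-hand side lies in $V_{c-1}^q$. Hence both sides vanish.
\end{pf}

\noindent
In the next lemma, $\binom uv$ is zero whenever $u<v$.

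\begin{lem}\label{l:trace}
For $0\le q\le d-1$, the trace of $2\db^*\db$ on $V_c^q$ is
\[
4d(d+1)\binom{d-1}q\binom{a+d+1}{d+1}\binom{c+d}{d+1}.
\]
\end{lem}

\begin{pf}
We may assume $a\ge0$. By \eqref{e:poly} and $\delta\iota=-\iota\delta$, one has $2\db^*\db(\rho^{-b}P)=4\rho^{-b}TP$ with $T:=\iota\delta\theta\db$. The operator $T$ maps the whole of $\cP_c^q$ into $\cP_c^q\cap\ker\iota$, so its traces on these two spaces agree. On $\cP_c^q=\C[z]_a\otimes\C[\bar z]_c\otimes\Lambda^q\C^{d+1}$ it reads
\[
T=\sum_{i,j,l,m}(\partial_jz_l)\otimes(\bar z_i\db_m)\otimes(\iota_i\iota_j\varepsilon_l\varepsilon_m).
\]
In the basis of monomials, only the terms with $l=j$ and $m=i$ have diagonal entries. By symmetry, the traces of $\partial_jz_j$ and $\bar z_i\db_i$ do not depend on the index. Since $\sum_j\partial_jz_j=a+d+1$ and $\sum_i\bar z_i\db_i=c$, these traces are
\[
\frac{a+d+1}{d+1}\binom{a+d}d=\binom{a+d+1}{d+1}\qquad\text{and}\qquad\frac c{d+1}\binom{c+d}d=\binom{c+d}{d+1}.
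\]
Finally, $\sum_j\iota_j\varepsilon_j=d+1-p$ in degree $p$. So $\sum_{i,j}\iota_i\iota_j\varepsilon_j\varepsilon_i$ is the scalar $(d-q)(d+1-q)$ in degree $q$, and its trace is $(d-q)(d+1-q)\binom{d+1}q=d(d+1)\binom{d-1}q$.
\end{pf}

\noindent
Here and below, multiplicities add up when different parameters give the same eigenvalue.

\begin{thm}\label{t:line}
For $d\ge1$ and $k\in\Z$, the spectrum of $D_k^2$ consists of the following eigenvalues.
\begin{enumerate}
\item The numbers $\lambda_{q,c}=4(c+q)(c+k+d)$, where $0\le q\le d-1$ and $c\ge\max(1,-k-q)$. Each occurs in degree $q$ and again in degree $q+1$, both times with multiplicity
\[
\mu_{q,c}:=\frac{d(2c+q+k+d)}{(c+q)(c+k+d)}\binom{d-1}q\binom{c+q+k+d}d\binom{c+d-1}d .
\]
\item The number $0$, in degree $0$ with multiplicity $\binom{k+d}d$ if $k\ge0$, and in degree $d$ with multiplicity $\binom{-k-1}d$ if $k\le-d-1$.
\end{enumerate}
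\end{thm}

\begin{pf}
Put $W_c^q:=\db^*U_c^{q+1}$. The Hodge decomposition of the finite-dimensional complex $U_c$ is
\[
U_c=(U_c\cap\ker D_k)\oplus\bigoplus_{q=0}^{d-1}\big(W_c^q\oplus\db W_c^q\big).
\]
The operator $\db$ is injective on $W_c^q$ and commutes with $D_k^2$. By Lemma~\ref{l:eigen}, $D_k^2$ thus acts by $\lambda_{q,c}$ on the two spaces $W_c^q$ and $\db W_c^q$, which have the same dimension.

If $c=0$ or $a<0$, then $\db$ vanishes on $V_c^q$ by \eqref{e:poly}, so $W_c^q=0$. Let $c\ge1$ and $a\ge0$, so that $\lambda_{q,c}>0$ for $q\le d-1$. The operator $2\db^*\db$ equals $\lambda_{q,c}$ on $W_c^q$ and vanishes on its orthogonal complement in $U_c^q$. Hence $\lambda_{q,c}\dim W_c^q$ is the difference of its traces on $V_c^q$ and $V_{c-1}^q$. By Lemma~\ref{l:trace},
\begin{align*}
\lambda_{q,c}\dim W_c^q
&=4d\binom{d-1}q\binom{a+d}d\binom{c+d-1}d\frac{(a+d+1)(c+d)-a(c-1)}{d+1}\\
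&=4d\binom{d-1}q\binom{a+d}d\binom{c+d-1}d(a+c+d),
\end{align*}
that is, $\dim W_c^q=\mu_{q,c}$.

If $U_c^q$ contains a non-zero element of $\ker D_k$, then $a\ge0$, and $b(a+d-q)=0$ by Lemma~\ref{l:eigen}. This leaves two cases.
\begin{itemize}
\item $c=q=0$. Then $U_0^0$ consists of the homogeneous holomorphic polynomials of degree $k$. They all lie in $\ker D_k$ and form a space of dimension $\binom{k+d}d$.
\item $a=0$ and $q=d$, so $c=-k-d$. Then $U_c^d=V_c^d$ consists of forms $\rho^{-b}P$ of top degree with $P$ independent of $z$. They all lie in $\ker D_k$ by \eqref{e:poly}. Since $bP=\iota\db P$, these $P$ are exactly the forms $\iota(f\,d\bar z_0\wedge\dots\wedge d\bar z_d)$ with $f\in\C[\bar z]_{c-1}$, and $P$ determines $f$. The dimension is $\binom{-k-1}d$ if $c\ge1$ and $0$ if $c=0$.
\end{itemize}
By Lemma~\ref{l:filt}, the eigenspaces we have found span a dense subspace, so the list is complete.
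\end{pf}

\noindent
Sorting the eigenvalues by form degree gives the three families of Ginoux and Habib. We write their products $\prod_{j=1}^{d-1}(1+\frac uj)$ as $\binom{u+d-1}{d-1}$.

\begin{thm}[{\cite[Thm.~4.8]{GH}}]\label{t:main}
Let $d<n$ be positive odd integers. The spectrum of $(D_M^{\Sigma N})^2$ for the canonical embedding $\CP^d\to\CP^n$ is the union, over $s\in\{0,\dots,n-d\}$, of the following families, in which $k=s-\frac{n+1}2$ and $l$ is an integer.
\begin{enumerate}
\item $4(r+l)(d+1+k+l-\epsilon)$, for $1\le r\le d-1$, $\epsilon\in\{0,1\}$ and $l\ge\max(\epsilon,-k-r)$, with multiplicity
\[
\binom{n-d}s\frac{d(d+1+k+r+2l-\epsilon)}{(r+l)(d+1+k+l-\epsilon)}\binom{d+l-\epsilon}d\binom{d-1}{d-r-\epsilon}\binom{d+k+r+l}d .
\]
\item $4l(l+k+d)$, for $l\ge\max(0,-k)$, with multiplicity
\[
\binom{n-d}s\frac{2l+k+d}d\binom{l+d-1}{d-1}\binom{l+k+d-1}{d-1}.
\]
\item $4(l+d)(l+k+d+1)$, for $l\ge\max(0,-k-d-1)$, with multiplicity
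\[
\binom{n-d}s\frac{2l+k+2d+1}d\binom{l+d-1}{d-1}\binom{l+k+2d}{d-1}.
\]
\end{enumerate}
\end{thm}

\begin{pf}
By Lemma~\ref{l:red}, it suffices to see that these families, without the factor $\binom{n-d}s$, are the spectrum of $D_k^2$ given in Theorem~\ref{t:line}. In degree $r$ with $1\le r\le d-1$, put $(q,c)=(r-1+\epsilon,\,l+1-\epsilon)$. This gives the first family. In degree $0$, put $(q,c)=(0,l)$. This gives the second family, whose additional value $l=0$ is allowed exactly when $k\ge0$ and accounts for the kernel. In degree $d$, put $(q,c)=(d-1,l+1)$. This gives the third family, whose additional value $l=-k-d-1$ is allowed exactly when $k\le-d-1$ and again accounts for the kernel. In the last two cases, the multiplicities take the stated form by $d\binom ud=u\binom{u-1}{d-1}=(u-d+1)\binom u{d-1}$.
\end{pf}

\noindent
The same substitutions with $k=-m-\frac{d+1}2$ give the spectrum for the twist by the $m$-th power of the tautological bundle \cite[Thm.~4.7]{GH}. The parametrization of Theorem~\ref{t:line} also shortens the search for the bottom of the spectrum.

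\begin{prop}[{\cite[Prop.~4.9]{GH}}]\label{p:low}
The smallest eigenvalue in Theorem~\ref{t:main} is $0$ if $d<\frac{n+1}2$, and $(n+1)(2d+1-n)$ otherwise.
\end{prop}

\begin{pf}
The integer $k$ runs from $-\frac{n+1}2$ to $\frac{n-1}2-d$. If $d<\frac{n+1}2$, the last value is non-negative and $D_k$ has a kernel. Otherwise $-d\le k\le-1$ throughout, and there is no kernel. In Theorem~\ref{t:line} we then have $c+q\ge-k$ and $c+k+d\ge k+d+1$, with equality in both for $(q,c)=(-k-1,1)$. So the smallest eigenvalue of $D_k^2$ is $-4k(k+d+1)$. This is concave in $k$ and equals $(n+1)(2d+1-n)$ at both ends of the range.
\end{pf}

\end{document}
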